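\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bNK}{\mathbf{NK}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
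\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{The Whitehead group of the Malcev--Neumann ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

The Pajitnov--Ranicki splitting of the Whitehead group of the Novikov ring
$A_\rho((z))$ is extended to all the algebraic $K$-groups of the twisted
Malcev--Neumann ring $A_\rho((G))$. Here $A$ is any ring, and $G$ is any
ordered group which is scattered, meaning that no subset of it is ordered like
the rationals. The group may be non-abelian and of infinite rank. This range
is exact: we construct a ring $A$ with a projective class of infinite order
which vanishes over $A((G))$ whenever $G$ is not scattered.

\section*{Introduction}

This paper determines the ordered groups $G$ for which the splitting theorem
of Pajitnov and Ranicki \cite{PR} survives, with arbitrary coefficients, when
Laurent series in one variable are replaced by series with exponents in $G$.

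Rings are unital and need not be commutative. An \emph{ordered group} is a
group with a total order invariant under left and right multiplication.
Suppose that an ordered group $G$ acts on the right on a ring $A$, by
automorphisms $\rho_g$. The \emph{$\rho$-twisted Malcev--Neumann ring}
$A_\rho((G))$ consists of the series
$$d=\sum_{g\in G}a_g\,g\qquad(a_g\in A)$$
whose support $\supp d=\{g\mid a_g\neq0\}$ is well-ordered, multiplied by the
rule $ag=g\rho_g(a)$. We omit $\rho$ when the action is trivial. A
\emph{Witt vector} is a series $1+\sum_{g>1}a_gg$. For $G$ infinite cyclic,
generated by $z>1$, we get the Novikov ring $A_\rho((z))$, and the theorem of
\cite{PR} is
\begin{equation}\label{e:PR}
K_1(A_\rho((z)))=K_1(A,\rho)\oplus W_1(A,\rho)\oplus
\widetilde{\mathrm{Nil}}_0(A,\rho^{-1}),
\end{equation}
where $W_1(A,\rho)$ consists of the torsions of the Witt vectors.

Write $\bK(A)$ for the non-connective $K$-theory spectrum. For a polynomial or
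power series ring $\Lambda$ over $B$, write $\bNK(\Lambda)$ for the fibre of
the augmentation $\bK(\Lambda)\to\bK(B)$. For a spectrum $\mathbf E$ with an
action of a group $Q$, put $H_n(Q;\mathbf E)=\pi_n(\mathbf E_{hQ})$. The three
summands in \eqref{e:PR} are then
$$H_1(\ZZ;\bK(A)),\qquad \pi_1\bNK(A_\rho[[z]]),\qquad
\pi_1\bNK(A_\rho[z^{-1}]).$$
The first of these makes sense for every $G$, and it comes with the
\emph{assembly map}
$$H_n(G;\bK(A))\to K_n(A_\rho[G])\to K_n(A_\rho((G))).$$
Any extension of \eqref{e:PR} must at least make this map injective.

An ordered group is \emph{scattered} if none of its subsets has the order type
of $\QQ$. Such a group has a canonical chain of convex normal subgroups
$$1=C_0\subset C_1\subset\dots\subset C_\gamma=G,$$
indexed by the ordinals up to some $\gamma$ and continuous at limits, in which
$C_{\beta+1}/C_\beta$ is infinite cyclic, generated by an element $z_\beta>1$
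(Lemma \ref{l:chain}). With $D_\beta=A_\rho((C_\beta))$, the ring
$D_{\beta+1}$ is the Novikov ring $D_\beta((z_\beta))$, twisted by conjugation.
Lexicographic sums of copies of $\ZZ$ in which a highest term dominates, indexed
by any ordinal, are scattered. So are the finitely generated torsion-free
nilpotent groups, ordered along a central series with infinite cyclic factors.
The groups $\QQ$ and $\RR$ are not scattered, and neither is a non-abelian free
group with any order.

\begin{main}
{\rm (i)} Let $G$ be a scattered ordered group, acting on any ring $A$. For
every $n\in\ZZ$
$$K_n(A_\rho((G)))=H_n(G;\bK(A))\oplus W_n(A,G)\oplus
\bigoplus_{\beta<\gamma}H_n\bigl(G/C_{\beta+1};\bNK(D_\beta[z_\beta^{-1}])\bigr),$$
with the first summand included by the assembly map. The summand $W_1(A,G)$
contains the torsions of the Witt vectors, and if $\gamma$ is finite then
$$W_n(A,G)\cong\bigoplus_{\beta<\gamma}
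H_n\bigl(G/C_{\beta+1};\bNK(D_\beta[[z_\beta]])\bigr).$$
{\rm (ii)} There are a ring $A$ and an element $\kappa\in K_0(A)$ of infinite
order such that $\kappa$ vanishes in $K_0(A((G)))$ for every ordered group $G$
which is not scattered. For such $G$ and every $n\geq0$, the assembly map in
degree $n$ is not injective for the coefficient ring
$A[s_1^{\pm1},\dots,s_n^{\pm1}]$ with the trivial action.
\end{main}

The groups $W_n(A,G)$ and the actions of $G/C_{\beta+1}$ are constructed in
Section \ref{s:main}. The case $\gamma=n=1$ of (i) is \eqref{e:PR}. Taken
together, the two parts give a characterization of scattered groups.

\begin{coro}\label{c:iff}
The following conditions on an ordered group $G$ are equivalent:
\begin{enumerate}
\item $G$ is scattered;
\item the assembly map to $K_n(A_\rho((G)))$ is split injective for all
$A,\rho,n$;
\item $K_1(A)\to K_1(A((G)))$ is injective for every ring $A$.
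\end{enumerate}
\end{coro}

The untwisted case of \eqref{e:PR} is due to Ranicki \cite[Chapter 14]{Ra},
and Sheiham \cite{She} found a presentation of $W_1(A,\rho)$. For twisted
Laurent polynomials the splitting is known in all degrees, by work of Grayson
\cite{Gr}, L\"uck and Steimle \cite{LS}, and Kirstein and Kremer \cite{KK}.
Combined with the localization-completion method described in \cite{PR}, this
gives the case $G=\ZZ$ of (i), and by iteration the lexicographic groups
$\ZZ^r$. We use it as input and claim no novelty for it. Sch\"utz \cite{Sch}
studied the Whitehead groups of the Novikov rings of irrational characters,
whose series have only finitely many terms below each bound. For henselian
valued fields, the value group contributes direct summands to $K$-theory with
suitable finite coefficients whatever its order type (Wadsworth \cite{Wa}, Feld
\cite{Fe}). Part (ii) shows that for general coefficient rings the order type
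matters.

Iteration alone does not prove (i), for two reasons. If the extension
$G/C_\beta\to G/C_{\beta+1}$ does not split, as for the Heisenberg group, then
conjugation gives no action of $G/C_{\beta+1}$ on the ring
$D_\beta[z_\beta^{-1}]$. And at a limit ordinal $\lambda$, the ring $D_\lambda$
is larger than the union of the earlier rings. We deal with both by attaching a
spectrum $\bH(U)$ to each conjugation-invariant submonoid $U\subseteq G$. The
construction extends the description of the assembly map by Davis and L\"uck
\cite{DL} and Bartels and Reich \cite{BR}. It yields a tower from the source of
the assembly map to its target which is continuous at limits and splits at each
step. Section \ref{s:loc} contains two preliminary lemmas, and part (i) is
proved in Section \ref{s:main}.

Part (ii) is proved in Section \ref{s:ex}. We start from an approximate
isomorphism between two vector bundles on a sphere. A companion matrix, as in
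Higman's linearization \cite{Hi}, moves the error to new exponents at the cost
of two more dimensions. If $G$ is not scattered this can be repeated
indefinitely within a well-ordered set of exponents. In the limit the error
disappears and the Bott class does not.

For infinite $\gamma$ we describe $W_n(A,G)$ only as the homotopy of an explicit
simplicial spectrum. The ring in (ii) is neither commutative nor noetherian,
and for $G\subseteq\RR$ the series we construct is not a Novikov series. So (ii)
says nothing about those more restricted settings.

\section{Triangular categories and localization}\label{s:loc}

A \emph{ringoid} is a small category enriched in abelian groups. The composite
of $d:s\to t$ and $e:t\to u$ is written $de$. A module over a ringoid $\cB$ is
a contravariant additive functor to abelian groups, and $P_t=\cB(-,t)$. The
$P_t$ generate the thick subcategory $\Perf\cB$ of the derived
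$\infty$-category of modules, and $\bK(\cB)=\bK(\Perf\cB)$.

We use the standard properties of non-connective $K$-theory \cite{TT,BGT}. It
commutes with filtered colimits, satisfies the additivity theorem, and turns
Verdier quotient sequences (up to direct summands) into fibration sequences.
Limits, colimits and realizations of spectra are meant in the homotopy sense.

\begin{lemm}\label{l:tri}
Let $\cT$ be generated as a thick subcategory by thick subcategories $\cT_a$,
indexed by a partially ordered set, with $\RHom(\cT_a,\cT_b)=0$ unless
$a\leq b$. Then $\bigvee_a\bK(\cT_a)\to\bK(\cT)$ is an equivalence.
\end{lemm}

\begin{proof}
By passing to a filtered colimit we may assume that the index set is finite.
For a maximal index $a$, the subcategory generated by the other $\cT_b$ maps by
an equivalence onto $\cT/\cT_a$, up to summands. This splits the localization
sequence, and the result follows by induction.
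\end{proof}

Let $\Phi$ be an automorphism of a ringoid $\cB$. Let $x:1\to\Phi$ be a natural
transformation whose components are monomorphisms and satisfy
$\Phi(x_t)=x_{\Phi t}$. Define ringoids with the same objects as $\cB$ by
$$\cB[x^{-1}](s,t)=\colim_k\cB(s,\Phi^kt),\qquad
(\cB/x)(s,t)=\cB(s,t)/\cB(s,\Phi^{-1}t)x.$$
The next lemma is a variant of the localization-completion theorem.

\begin{lemm}\label{l:loc}
Let $\cA\subseteq\cB$ be a subringoid which contains all the objects and all
the $x_t$, with $\Phi\cA=\cA$. Suppose given a $\Phi$-invariant function
$t\mapsto[t]$ from the objects to a partially ordered set, such that
\begin{itemize}
\item[(a)] $\cA(s,t)=0$ if $[s]\neq[t]$;
\item[(b)] $(\cB/x)(s,t)=0$ unless $[s]\leq[t]$;
\item[(c)] $(\cA/x)(s,t)\to(\cB/x)(s,t)$ is bijective if $[s]=[t]$.
\end{itemize}
Then the following square is cocartesian:
$$\begin{CD}
\bK(\cA)@>>>\bK(\cA[x^{-1}])\\ @VVV @VVV\\ \bK(\cB)@>>>\bK(\cB[x^{-1}])
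\end{CD}$$
\end{lemm}

\begin{proof}
Let $Q_t=(\cB/x)(-,t)$ be the cokernel of the injection
$P_{\Phi^{-1}t}\to P_t$, and let $\cT(\cB)\subseteq\Perf\cB$ be the thick
subcategory generated by the $Q_t$. The module $L_t=\cB[x^{-1}](-,t)$ sends
each $x_s$ to a bijection, so $\RHom(Q_s,L_t)=0$. Also $L_t/P_t$ is a filtered
colimit of iterated extensions of modules $Q_s$. Thus $L_t$ is the localization
of $P_t$ away from the $Q_s$. By Neeman's theorem \cite{Ne},
$\Perf\cB[x^{-1}]$ is the idempotent completion of $\Perf\cB/\cT(\cB)$.

The fibre of the bottom row is therefore $\bK(\cT(\cB))$. Likewise the fibre of
the top row is $\bK(\cT(\cA))$, and induction from $\cA$ to $\cB$ sends each
generator $Q_t$ to the corresponding generator. Now $\RHom(Q_s,Q_t)$ is the
two-term complex
$$(\cB/x)(s,t)\to(\cB/x)(\Phi^{-1}s,t),$$
and similarly over $\cA$. By (a) and (b), Lemma \ref{l:tri} applies to both
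$\cT(\cA)$ and $\cT(\cB)$, with the pieces generated by the $Q_t$ having a fixed
value of $[t]$. By (c), induction is an equivalence on each piece.
\end{proof}

\section{The splitting for scattered groups}\label{s:main}

After recalling some facts on ordered groups in \ref{su:ord}, we define the
spectra $\bH(U)$ and the Witt summand in \ref{su:mon}. The infinite cyclic
group is treated in \ref{su:cyc}, and part (i) of the Main Theorem is proved in
\ref{su:gen}. Throughout, $D=A_\rho((G))$ and $G_+=\{g\in G\mid g\geq1\}$.

\subsection{Ordered groups and series}\label{su:ord}

We need two results of Neumann \cite{Neu}. First, if $S,T\subseteq G$ are
well-ordered then so is $ST$, and each element of $G$ has only finitely many
factorizations $st$ with $s\in S$, $t\in T$. Second, every Witt vector is a unit
of $D$.

If an ordered group has a least element $z>1$, then $z$ is central, since
conjugation preserves the order. Moreover $\langle z\rangle$ is convex, by
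induction on $k$ in $1\leq g\leq z^k$. So in any ordered group $G$ we can define
convex normal subgroups as follows. Put $C_0=1$. If $G/C_\beta$ has a least
positive element $z_\beta C_\beta$, put
$C_{\beta+1}=\langle C_\beta,z_\beta\rangle$. At limit ordinals take unions.
The process stops at a subgroup $C_\gamma$ such that $G/C_\gamma$ has no least
positive element. This is Hausdorff's analysis of linear orders, applied to a
group.

\begin{lemm}\label{l:chain}
If $G$ is scattered then $C_\gamma=G$. Otherwise $G/C_\gamma$ is non-trivial and
densely ordered.
\end{lemm}

\begin{proof}
If $G/C_\gamma$ is non-trivial then it is densely ordered, so it contains a copy
of $\QQ$, and this lifts to $G$. Conversely, each $C_\beta$ is scattered, by
induction. A copy of $\QQ$ in $C_{\beta+1}$ has two points in the same coset of
$C_\beta$. A copy in $C_\lambda$, for a limit $\lambda$, has two points in some
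$C_\beta$ with $\beta<\lambda$. In both cases the interval between these points
gives a copy of $\QQ$ in $C_\beta$, by convexity.
\end{proof}

A subset of $C_{\beta+1}$ is well-ordered exactly when its image in
$C_{\beta+1}/C_\beta$ is bounded below and it meets each coset in a well-ordered
set. Hence $D_{\beta+1}=D_\beta((z_\beta))$, as stated in the Introduction.

\subsection{The spectrum of a submonoid}\label{su:mon}

A submonoid $U\subseteq G$ is \emph{normal} if it is invariant under
conjugation. Its group of units $C=U\cap U^{-1}$ is then a normal subgroup, and
\begin{equation}\label{e:unit}
u,u'\in U\ \text{ and }\ uu'\in C\quad\Longrightarrow\quad u,u'\in C.
\end{equation}

\begin{defi}\label{d:H}
For $q\geq0$ let $\cC_q(U)$ be the ringoid whose objects are the tuples
$t=(t_0,\dots,t_q)\in G^{q+1}$, with
$$\cC_q(U)(s,t)=\{d\in D\mid s_i^{-1}gt_i\in U
\text{ for all $g\in\supp d$ and all $i$}\},$$
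and with composition given by multiplication in $D$. Omitting and repeating
coordinates makes $\cC_\bullet(U)$ a simplicial ringoid. Put
$$\bH(U)=|\bK(\cC_\bullet(U))|.$$
\end{defi}

This spectrum is functorial for inclusions of normal submonoids. In $\cC_q(G)$
every group of morphisms is $D$, so $\bH(G)\simeq\bK(D)$. At the other extreme,
$\cC_q(1)$ is the twisted groupoid ring of the $G$-set $G^{q+1}$, and
$G^{\bullet+1}$ is a model for $EG$. Thus $\bH(1)\to\bH(G)$ is the assembly map
in the form given in \cite{DL,BR}. The case $L=1$ of the next lemma recovers
the equivalence $\bH(1)\simeq\bK(A)_{hG}$.

\begin{lemm}\label{l:orb}
Let $L$ be a normal subgroup of $G$ containing $U$, and let $\bH^L(U)$ be the
spectrum of Definition \ref{d:H} formed with $L$ in place of $G$. There are a
spectrum $\bH^\sharp(U)$ with an action of $G/L$ and equivalences
$$\bH^L(U)\xrightarrow{\ \simeq\ }\bH^\sharp(U),\qquad
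\bH^\sharp(U)_{hG/L}\xrightarrow{\ \simeq\ }\bH(U),$$
all natural in $U$.
\end{lemm}

\begin{proof}
Let $\cC_q^\sharp$ have objects $(y,t)\in G/L\times G^{q+1}$. A morphism
$(y,s)\to(y',t)$ is an element of $\cC_q(U)(s,t)$ supported in the coset
$yy'^{-1}$. The group $G/L$ acts on this simplicial ringoid by right
translation of $y$. Put $\bH^\sharp(U)=|\bK(\cC^\sharp_\bullet)|$.

Every element of $\cC_q(U)(s,t)$ is supported in $s_0t_0^{-1}L$. So
$\cC_q^\sharp$ is a disjoint union of copies of $\cC_q(U)$, indexed by
$t_0^{-1}y\in G/L$, with no non-zero morphisms between them. The copies are
permuted freely and transitively. Forgetting $y$ therefore gives the second
equivalence.

Any $g\in y$ is an isomorphism $(y,t)\to(1,g^{-1}t)$, so we may restrict to the
full simplicial subringoid on the objects with $y=1$. Choose a set $R\ni1$ of
coset representatives, and write $s_i=s_i'r_i$ and $t_i=t_i'r_i'$ with
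$s_i',t_i'\in L$ and $r_i,r_i'\in R$. For $g\in L$ we have $s_i^{-1}gt_i\in U$
if and only if $r_i=r_i'$ and $s_i'^{-1}gt_i'\in U$. Hence this subringoid has
$K$-theory $\bK(\cC^L_q(U))\wedge(R^{q+1})_+$ in degree $q$. The simplicial set
$R^{\bullet+1}$ is contractible, which gives the first equivalence.
\end{proof}

Let $C$ be the group of units of $U$, and let $S\subseteq\{0,\dots,q\}$ be
non-empty. Write $[t]$ for the orbit of the image of $t$ in $(G/C)^{q+1}$ under
left translation by $G$. Write $[s]\leq_S[t]$ if there is $g\in G$ such that
\begin{equation}\label{e:S}
s_i^{-1}gt_i\in U\ \text{ for all $i$},\qquad
s_i^{-1}gt_i\in C\ \text{ for all $i\in S$}.
\end{equation}

\begin{lemm}\label{l:po}
The relation $\leq_S$ is a partial order. If $[s]=[t]$, then every $g$
satisfying \eqref{e:S} has $s_i^{-1}gt_i\in C$ for all $i$.
\end{lemm}

\begin{proof}
The relation is clearly well defined, reflexive and transitive. Suppose that
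$g$ witnesses $[s]\leq_S[t]$ and $h$ witnesses $[t]\leq_S[s]$. Taking some
$i\in S$ gives $s_i^{-1}ghs_i\in C$, so $gh\in C$. Then
$(s_i^{-1}gt_i)(t_i^{-1}hs_i)\in C$ for every $i$, and both factors lie in $C$
by \eqref{e:unit}. This proves both assertions.
\end{proof}

\begin{prop}\label{p:ret}
For a normal submonoid $U$ with group of units $C$, the map $\bH(C)\to\bH(U)$
has a canonical retraction.
\end{prop}

\begin{proof}
The morphisms $s\to t$ of $\cC_q(U)$ whose support contains no $g$ satisfying
\eqref{e:S} form an ideal, by \eqref{e:unit}. Let $\cC_q^S$ be the quotient
ringoid. Then $\cC_q^S(s,t)$ vanishes unless $[s]\leq_S[t]$, and by Lemma
\ref{l:po} it equals $\cC_q(C)(s,t)$ if $[s]=[t]$. Also $\cC_q(C)(s,t)=0$ if
$[s]\neq[t]$. By Lemma \ref{l:tri},
\begin{equation}\label{e:strata}
\bK(\cC_q(C))\to\bK(\cC_q^S)\quad\text{is an equivalence.}
\end{equation}

For $S\subseteq S'$ there is a quotient functor $\cC_q^S\to\cC_q^{S'}$. Put
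$$\bT_q=\holim_{\emptyset\neq S\subseteq\{0,\dots,q\}}\bK(\cC_q^S).$$
A simplicial operator $\theta:[p]\to[q]$ induces functors
$\cC_q^{\theta(S)}\to\cC_p^S$, and hence a map $\bT_q\to\bT_p$. So $\bT_\bullet$
is a simplicial spectrum, and we have simplicial maps
$$\bK(\cC_\bullet(C))\to\bK(\cC_\bullet(U))\to\bT_\bullet.$$
The composite is an equivalence in each degree, by \eqref{e:strata} and the
contractibility of the poset of non-empty subsets. Now take realizations.
\end{proof}

\begin{defi}\label{d:W}
Let $\bW^{(q)}(U)$ be the fibre of $\bK(\cC_q(U))\to\bT_q$, and put
$\bW(U)=|\bW^{(\bullet)}(U)|$, so that
\begin{equation}\label{e:HW}
\bH(C)\vee\bW(U)\xrightarrow{\ \simeq\ }\bH(U).
\end{equation}
The \emph{Witt groups of series} are $W_n(A,G)=\pi_n\bW(G_+)$.
\end{defi}

Every object of $\cC_0(U)$ is isomorphic to $1$, whose endomorphism ring
$\Lambda_U$ consists of the series supported in $U$. So $\bW^{(0)}(U)$ is the
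fibre of $\bK(\Lambda_U)\to\bK(A_\rho((C)))$. Taking $U=G_+$, we see that the
torsion of a Witt vector in $K_1(D)$ comes from $W_1(A,G)$.

\subsection{The $K$-theory of $A_\rho((z))$}\label{su:cyc}

In this subsection $G=\langle z\rangle$ with $z>1$, and
$U^\pm=\{z^{\pm k}\mid k\geq0\}$. Since supports are well-ordered,
$$\Lambda_{U^+}=A_\rho[[z]],\qquad\Lambda_{U^-}=A_\rho[z^{-1}].$$

\begin{prop}\label{p:const}
For $U=U^\pm$, the map $\bNK(\Lambda_U)=\bW^{(0)}(U)\to\bW(U)$ is an
equivalence.
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda_U$ and $\cC_q=\cC_q(U)$, and let $x=z^{\pm1}$ generate $U$.
Recording exponents of $x$, we identify the objects of $\cC_q$ with
$\ZZ^{q+1}$. Then
$$\cC_q(s,t)=x^{\max_i(s_i-t_i)}\Lambda.$$
Fix $q\geq1$. For $k\in\ZZ$ define a fully faithful functor
$j_k:\cC_{q-1}\to\cC_q$ by $j_k(t)=(t,t_{q-1}+k)$. Every object of $\cC_q$ is of
this form, and $j_0$ is the last degeneracy. We have
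$$\pi_*\bW^{(q)}(U)=K_*(\cC_q)/K_*(\cC_q(1)).$$
It suffices to show that $j_0$ is surjective on these groups. Indeed, it has a
face map as a left inverse, so $\bW^{(\bullet)}(U)$ is then homotopically
constant.

There is a natural inclusion $P_{j_{k-1}t}\subseteq P_{j_kt}$. Call the quotient
$Q_kt$. For $s,t\in\ZZ^q$ put $\mu=\max_i(s_i-t_i)$ and $a=s_{q-1}-t_{q-1}$, so
that $a\leq\mu$. Then
$$(Q_kt)(j_hs)=x^{\max(\mu,\,a+h-k)}\Lambda\big/x^{\max(\mu,\,a+h-k+1)}\Lambda.$$
This is zero for $h<k$. For $h=k$ it is $Ax^\mu$ if $a=\mu$ and zero otherwise,
which is to say that it is $\cC_{q-1}^{\{q-1\}}(s,t)$. Consequently
$$\RHom(P_{j_hs},Q_kt)=\RHom(Q_hs,Q_kt)=0\quad(h<k),$$
$$\RHom(Q_ks,Q_kt)=\cC_{q-1}^{\{q-1\}}(s,t).$$
So the thick subcategory $\cT_k$ generated by the $Q_kt$ is
$\Perf\cC_{q-1}^{\{q-1\}}$.

For $l\leq l'$, the modules $P_{j_kt}$ with $l\leq k\leq l'$ generate the same
thick subcategory as the $P_{j_lt}$ together with $\cT_{l+1},\dots,\cT_{l'}$.
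These subcategories exhaust $\Perf\cC_q$. By Lemma \ref{l:tri}, $K_*(\cC_q)$ is
generated by the images of the maps $(j_k)_*$ and of the groups $K_*(\cT_k)$.

By \eqref{e:strata}, the functor $Q_k$ maps $K_*(\cC_{q-1}(1))$ onto
$K_*(\cT_k)$. By additivity, $(Q_k)_*=(j_k)_*-(j_{k-1})_*$ as maps to
$K_*(\cC_q)$. Since $j_k$ maps $\cC_{q-1}(1)$ into $\cC_q(1)$, the image of
$K_*(\cT_k)$ lies in $K_*(\cC_q(1))$. Modulo this subgroup, then, the groups
$K_*(\cT_k)$ contribute nothing and all the maps $(j_k)_*$ agree. Hence $j_0$ is
surjective.
\end{proof}

\begin{prop}\label{p:cyc}
For $G=\langle z\rangle$ the following square is cocartesian:
$$\begin{CD}
\bH(1)@>>>\bH(U^-)\\ @VVV @VVV\\ \bH(U^+)@>>>\bH(G)
\end{CD}$$
\end{prop}

\begin{proof}
The twisted Bass--Heller--Swan theorem \cite[Theorem 0.1(i)]{LS} states that
the assembly map and the two inclusions give an equivalence
$$\bK(A)_{h\ZZ}\vee\bNK(A_\rho[z])\vee\bNK(A_\rho[z^{-1}])
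\xrightarrow{\ \simeq\ }\bK(A_\rho[z,z^{-1}]).$$
Apply Lemma \ref{l:loc} to the rings $A_\rho[z]\subset A_\rho[[z]]$, with $x=z$
and $\Phi$ given by conjugation. It shows that $\bK(A_\rho((z)))$ is the pushout
of $\bK(A_\rho[z,z^{-1}])$ along $\bNK(A_\rho[z])\to\bNK(A_\rho[[z]])$. Hence
$$\bH(1)\vee\bNK(A_\rho[[z]])\vee\bNK(A_\rho[z^{-1}])
\xrightarrow{\ \simeq\ }\bH(G).$$
By \eqref{e:HW} and Proposition \ref{p:const}, this is the assertion.
\end{proof}

\subsection{The $K$-theory of $A_\rho((G))$}\label{su:gen}

Now let $G$ be scattered. Fix $\beta<\gamma$ and put
$$C=C_\beta,\qquad C'=C_{\beta+1},\qquad z=z_\beta,\qquad
U_\beta^\pm=\bigcup_{k\geq0}Cz^{\pm k}.$$
Since $zC$ is central in $G/C$, the $U_\beta^\pm$ are normal submonoids, with
group of units $C$. The sets $CG_+$ and $C'G_+$ are normal submonoids with
groups of units $C$ and $C'$. They are upward closed in $G$, and
$U_\beta^+=C'\cap CG_+$.

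\begin{prop}\label{p:step}
Both squares in the diagram
$$\begin{CD}
\bH(C)@>>>\bH(U_\beta^+)@>>>\bH(CG_+)\\
@VVV @VVV @VVV\\
\bH(U_\beta^-)@>>>\bH(C')@>>>\bH(C'G_+)
\end{CD}$$
are cocartesian. Moreover
$$\bW(U_\beta^+)\simeq\bNK(D_\beta[[z]])_{hG/C'},\qquad
\bW(U_\beta^-)\simeq\bNK(D_\beta[z^{-1}])_{hG/C'}.$$
\end{prop}

\begin{proof}
By Lemma \ref{l:orb} with $L=C'$, the left square consists of the homotopy
orbits of $G/C'$ acting on a model of the corresponding square for the group
$C'$. All four monoids contain $C$. So in each of the four ringoids for $C'$,
the element $1\in D$ is an isomorphism from an object $t$ to the object
$(z^{k_0},\dots,z^{k_q})$, where $t_i\in z^{k_i}C$. The full subringoids on
$\langle z\rangle^{q+1}$ are precisely those of \ref{su:cyc}, for the
coefficient ring $D_\beta$ with the automorphism $b\mapsto z^{-1}bz$. By
Proposition \ref{p:cyc}, the left square is cocartesian.

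The spectrum $\bW(U_\beta^\pm)$ is the cofibre of $\bH(C)\to\bH(U_\beta^\pm)$,
so it consists of the homotopy orbits of the cofibre of
$\bH^\sharp(C)\to\bH^\sharp(U_\beta^\pm)$. Proposition \ref{p:const} identifies
the latter with $\bNK(D_\beta[[z]])$ or $\bNK(D_\beta[z^{-1}])$. This defines
the actions and proves the last assertion.

We show that the right square is cocartesian in each simplicial degree $q$, by
enlarging one coordinate at a time. For $0\leq j\leq q+1$ define ringoids
$\cA_j\subseteq\cB_j$ with objects $G^{q+1}$ as in Definition \ref{d:H}, but
requiring $s_i^{-1}gt_i$ to lie in the following monoids:
$$\begin{array}{c|cc}
 & i<j & i\geq j\\ \hline
\cA_j & C' & U_\beta^+\\
\cB_j & C'G_+ & CG_+
\end{array}$$
The square in question is the one comparing $\cA_0\subseteq\cB_0$ with
$\cA_{q+1}\subseteq\cB_{q+1}$. It suffices to treat the passage from $j$ to
$j+1$.

Let $\Phi$ replace the coordinate $t_j$ by $t_jz$ and act as the identity on
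series. This is an automorphism of $\cA_j$ and of $\cB_j$, because the monoids
are normal. Let $x_t:t\to\Phi t$ be $1\in D$. We have
$$C'=\bigcup_kU_\beta^+z^{-k},\qquad C'G_+=\bigcup_kCG_+z^{-k},$$
and a non-empty support has a least element. Therefore
$\cA_j[x^{-1}]=\cA_{j+1}$ and $\cB_j[x^{-1}]=\cB_{j+1}$.

Let $[t]$ be the orbit of $t$ in $(G/C')^{q+1}$, with the partial order
$\leq_{\{j\}}$ of Lemma \ref{l:po} for the monoid $C'G_+$. This function is
$\Phi$-invariant, and condition (a) of Lemma \ref{l:loc} is clear. Since
$$CG_+\setminus CG_+z=C=U_\beta^+\setminus U_\beta^+z,$$
the group $(\cB_j/x)(s,t)$ consists of the series in $\cB_j(s,t)$ with
$s_j^{-1}gt_j\in C$ for all $g$ in the support, and likewise for $\cA_j$. This
gives (b). If $[s]=[t]$, then Lemma \ref{l:po} shows that such a $g$ has
$s_i^{-1}gt_i\in C'$ for all $i$. So the series lies in $\cA_j(s,t)$, which
gives (c). Lemma \ref{l:loc} now applies.
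\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm(i)}]
We claim that for every $\eta\leq\gamma$ the map induced by the inclusions of
monoids
\begin{equation}\label{e:tower}
\bH(G_+)\vee\bigvee_{\beta<\eta}\bW(U_\beta^-)\to\bH(C_\eta G_+)
\end{equation}
is an equivalence. For $\eta=0$ there is nothing to prove. The outer rectangle
in Proposition \ref{p:step} is cocartesian, so \eqref{e:HW} for $U_\beta^-$
gives
$$\bH(C_\beta G_+)\vee\bW(U_\beta^-)\xrightarrow{\ \simeq\ }
\bH(C_{\beta+1}G_+).$$
This is the successor step.

Let $\lambda$ be a limit ordinal. The monoids $C_\beta G_+$ are upward closed,
so whether a non-zero series belongs to $\cC_q(C_\beta G_+)(s,t)$ depends only
on the least element of its support. Hence
$$\cC_q(C_\lambda G_+)=\bigcup_{\beta<\lambda}\cC_q(C_\beta G_+).$$
Both sides of \eqref{e:tower} at $\lambda$ are thus the colimits of their
predecessors, and the claim follows.

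Take $\eta=\gamma$, and apply \eqref{e:HW} to $G_+$. We obtain
\begin{equation}\label{e:final}
\bH(1)\vee\bW(G_+)\vee\bigvee_{\beta<\gamma}\bW(U_\beta^-)
\xrightarrow{\ \simeq\ }\bH(G)\simeq\bK(D).
\end{equation}
With the last assertion of Proposition \ref{p:step}, this is the required
splitting. The statement on Witt vectors was noted after Definition \ref{d:W}.

Finally, suppose that $\gamma$ is finite. The left squares in Proposition
\ref{p:step} give, by induction,
$$\bH(1)\vee\bigvee_{\beta<\gamma}\bW(U_\beta^+)\vee
\bigvee_{\beta<\gamma}\bW(U_\beta^-)\xrightarrow{\ \simeq\ }\bH(G).$$
The first and third summands are included by the same maps as in
\eqref{e:final}. Dividing them out gives
$\bW(G_+)\simeq\bigvee_\beta\bW(U_\beta^+)$.
\end{proof}

\section{On the kernel of the assembly map}\label{s:ex}

We now prove part (ii). All actions in this section are trivial. In
\ref{su:sph} we construct rings $A_N$ and certain elements in them, without
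reference to any group. In \ref{su:exp} we choose the exponents, and in
\ref{su:ex} we pass to the limit $N\to\infty$.

\subsection{Clifford modules on spheres}\label{su:sph}

Fix $N\geq0$ and put $r=N+1$. Write the points of
$\RR^{2r}=S^{2r}\setminus\{\infty\}$ as
$y=(\xi_0,\eta_0,\dots,\xi_N,\eta_N)$. Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be an
irreducible graded complex Clifford module for $\RR^{2r}$. It carries pairwise
anticommuting odd operators $e_0,f_0,\dots,e_N,f_N$ of square $1$. Put
$$c=\sum_{k=0}^N(\xi_ke_k+\eta_kf_k),\qquad
m=\frac1{\max(1,|y|)},\qquad w=m^2|y|^2.$$
Then $(mc)^2=w$, and $w=1$ outside the unit ball.

Let $E^+$ be the trivial bundle $S^{2r}\times\Sigma^+$. Let $E^-$ be obtained by
gluing $\RR^{2r}\times\Sigma^-$ to $\{1<|y|\leq\infty\}\times\Sigma^+$ by means
of $c/|y|$. By Bott periodicity in the form of \cite{ABS}, the class
$[E^+]-[E^-]$ generates $\widetilde K^0(S^{2r})\cong\ZZ$.

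Let $R_N$ be the ring of continuous endomorphisms of $E^+\oplus E^-$. The
operator $mc$ extends over $\infty$ to an odd element $v\in R_N$. Every
compactly supported continuous function $\RR^{2r}\to\End\Sigma$ extends by zero
to an element of $R_N$. Put
$$A_N=M_{2^r}(R_N),$$
and let $p_N\in A_N$ be the projection onto the sum of the copies of $E^+$. By
Morita invariance $K_0(A_N)\cong K^0(S^{2r})$, and
\begin{equation}\label{e:bott}
[p_N]-[1-p_N]=2^r([E^+]-[E^-])\quad\text{has infinite order.}
\end{equation}

Choose compactly supported continuous real functions $\psi_0,\dots,\psi_N$ on
$\RR^{2r}$, with $\psi_0=1$ on the unit ball and $\psi_k=1$ on the support of
$\psi_{k-1}$. Define matrices $b_k$ of size $2^{k+1}$, and a matrix $b'$ of size
$2$, by
$$b_0=\begin{pmatrix}0&\psi_0\\0&0\end{pmatrix},\qquad
b_k=\begin{pmatrix}0&\psi_k\cdot1\\-2m\xi_{k-1}b_{k-1}&0\end{pmatrix},\qquad
b'=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
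We regard all of them as matrices of size $2^r$, by repeatedly replacing a
matrix $X$ by $\operatorname{diag}(X,X)$. Define odd elements of $A_N$ by
$$u=v+\sum_{k=1}^Ne_kb_k,\qquad h=(1-w)e_0b',\qquad a_N=e_0b_0+u+h.$$

\begin{lemm}\label{l:sq}
$a_N^2=1+2m\xi_Nb_N+(hu+uh)$.
\end{lemm}

\begin{proof}
By continuity it suffices to calculate over $\RR^{2r}$. The matrix $b_k$
commutes with $\operatorname{diag}(X,X)$ whenever $X$ commutes with $b_{k-1}$.
By induction, the $b_k$ commute with one another. The entries of $b_{k-1}$ are
supported where $\psi_k=1$, so
$$b_0^2=0,\qquad b_k^2=-2m\xi_{k-1}b_{k-1}\quad(1\leq k\leq N).$$
Now $e_0b_0+u=\sum_k\bigl(e_k(m\xi_k+b_k)+f_km\eta_k\bigr)$ is a combination of
the Clifford generators with commuting coefficients. Hence
$$(e_0b_0+u)^2=\sum_{k=0}^N\bigl((m\xi_k+b_k)^2+m^2\eta_k^2\bigr)
=w+2m\xi_Nb_N,$$
as the sum telescopes. Finally $h^2=0$, and
$h\,e_0b_0+e_0b_0\,h=(1-w)\psi_0=1-w$.
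\end{proof}

\subsection{A well-ordered set of exponents}\label{su:exp}

Index the rows and columns of $b_k$ by $I_k=\{0,1\}^{k+1}$, with the last
coordinate specifying the block. The entries of $b_k$ vanish outside the set
$J_k\subseteq I_k\times I_k$ given by $J_0=\{(0,1)\}$ and
$$J_k=\{((i,0),(i,1))\mid i\in I_{k-1}\}\ \sqcup\
\{((i,1),(j,0))\mid(i,j)\in J_{k-1}\}.$$
These sets do not depend on $N$. Given $\ep_0,\ep_1,\ldots\in G$, put
$$g_i=\ep_k^{i_k}\cdots\ep_1^{i_1}\ep_0^{i_0}\qquad(i=(i_0,\dots,i_k)\in I_k),$$
and call $g_i^{-1}g_j$ the \emph{exponent} of the pair $(i,j)$. It does not
change when the same coordinate is appended to both $i$ and $j$. Let $S_k$ be
the finite set of exponents of the pairs in $J_k$. In particular
$S_0=\{\ep_0\}$.

\begin{lemm}\label{l:wo}
If $G$ is not scattered, the $\ep_k$ can be chosen so that
\begin{itemize}
\item[(a)] $\ep_0<1$, and $\ep_0<s<1$ for all $s\in S_k$ with $k\geq1$;
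\item[(b)] $S=\bigcup_kS_k$ is well-ordered;
\item[(c)] each element of $G$ lies in only finitely many $S_k$.
\end{itemize}
\end{lemm}

\begin{proof}
By Lemma \ref{l:chain}, $G/C_\gamma$ is non-trivial and densely ordered. Write
$g\prec g'$ if $gC_\gamma<g'C_\gamma$; this implies $g<g'$. Choose
$\ep_0\prec1$. Suppose that $\ep_0,\dots,\ep_{k-1}$ have been chosen so that
$s\prec1$ for all $s\in S_{<k}=S_0\cup\dots\cup S_{k-1}$. By density we can
choose $\ep_k$ with
$$g_isg_i^{-1}\prec\ep_k\prec1\qquad(i\in I_{k-1},\ s\in S_{<k}).$$
The pair $((i,0),(i,1))$ has exponent $\tau_i=g_i^{-1}\ep_kg_i$, and
$$s\prec\tau_i\prec1\qquad(s\in S_{<k}).$$
If $(i,j)\in J_{k-1}$ has exponent $s$, then its successor $((i,1),(j,0))$ in
$J_k$ has exponent $\tau_i^{-1}s$, and
$$s\prec\tau_i^{-1}s\prec1.$$
So the induction continues, and (a) holds.

Passing to successors partitions $\bigsqcup_kJ_k$ into infinite sequences, along
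each of which the exponent strictly increases. Only finitely many sequences
begin at each stage $k$, and all their exponents exceed every element of
$S_{<k}$. Thus for $s\in S_k$, the pairs with exponent at most $s$ belong to the
finitely many sequences beginning at stages $0,\dots,k$. A finite union of
increasing sequences is well-ordered, which gives (b). Each of these sequences
takes the value $s$ at most once, which gives (c).
\end{proof}

\subsection{The example}\label{su:ex}

Put
$$A=\prod_{N\geq0}A_N\Big/\bigoplus_{N\geq0}A_N,\qquad
\kappa=[p]-[1-p]\in K_0(A),$$
where $p\in A$ is the class of the sequence $(p_N)$.

\begin{proof}[Proof of the Main Theorem, part {\rm(ii)}]
Suppose that $l\kappa=0$ for some $l\geq1$. This is expressed by two equations
between finite matrices over $A$. After lifting the matrices to $\prod A_N$, the
equations hold in $A_N$ for all large $N$. That contradicts \eqref{e:bott}, so
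$\kappa$ has infinite order.

Let $G$ be an ordered group which is not scattered, and choose the $\ep_k$ as in
Lemma \ref{l:wo}. Conjugation by the diagonal matrix $(g_i)_{i\in I_N}$ defines
a ring homomorphism
$$\phi_N:A_N\to A_N[G];\qquad(X_{ij})\mapsto(X_{ij}\,g_i^{-1}g_j).$$
The element $\phi_N(v)$ is supported in $\{1\}$, and $\phi_N(h)$ in
$\{\ep_0^{-1}\}$. The elements $\phi_N(e_kb_k)$ and $\phi_N(m\xi_kb_k)$ are
supported in $S_k$. So all the elements $\alpha_N=\phi_N(a_N)$ are supported in
one well-ordered set,
$$S'=S\cup\{1,\ep_0^{-1}\}.$$

By Lemma \ref{l:wo}(a), every element of the support of $\phi_N(u)$ exceeds
$\ep_0$. Hence $\phi_N(hu+uh)$ is supported in $\{g\mid g>1\}$. By Lemma
\ref{l:sq}, $\alpha_N^2-1$ is supported in $S_N\cup\{g\mid g>1\}$. By Lemma
\ref{l:wo}(c), it follows that for each $g\leq1$ the coefficient of $g$ in
$\alpha_N^2-1$ vanishes for all large $N$.

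Define $\alpha\in A((G))$ by taking as its coefficient at $g$ the class of the
sequence of coefficients at $g$ of the $\alpha_N$. Each $g$ has only finitely
many factorizations into two elements of $S'$. So the coefficient of $\alpha^2$
at $g$ is the class of the sequence of coefficients at $g$ of the $\alpha_N^2$.
Therefore $\alpha^2$ is a Witt vector, and $\alpha$ is a unit.

All the coefficients of the $\alpha_N$ are odd, so
$$\alpha p=(1-p)\alpha.$$
The idempotents $p$ and $1-p$ are thus conjugate in $A((G))$, and $\kappa$
vanishes in $K_0(A((G)))$.

For a ring $B$, write $B_n=B[s_1^{\pm1},\dots,s_n^{\pm1}]$. The fundamental
theorem of $K$-theory provides an injection $K_0(B)\to K_n(B_n)$, natural in
$B$. Let $\kappa_n\neq0$ be the image of $\kappa$ when $B=A$. The inclusion of
the constant series factors as
$$A_n\to A((G))_n\to A_n((G)),$$
so $\kappa_n$ vanishes in $K_n(A_n((G)))$. For the trivial action we have
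$\bK(A_n)_{hG}=\bK(A_n)\wedge BG_+$, where the subscript $+$ denotes a disjoint
base point. So $K_n(A_n)$ is a direct summand of $H_n(G;\bK(A_n))$, and
$\kappa_n$ is a non-zero element of the kernel of the assembly map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
The implication (1)$\Rightarrow$(2) is part (i) of the Main Theorem. For
(2)$\Rightarrow$(3), note that $K_1(A)$ is a direct summand of $H_1(G;\bK(A))$
for the trivial action. The element $\kappa_1$ shows that (3)$\Rightarrow$(1).
\end{proof}

\begin{rema}
For the Hahn series ring $A((t^\QQ))$ one can take $\ep_k=t^{-2^{-k}}$. Then
$S_k=\{\ep_k\}$, and the unit which conjugates $p$ to $1-p$ has the form
$$\alpha=c_0t^{-1}+c_1t^{-1/2}+c_2t^{-1/4}+\dots+c'+c''t.$$
So a single accumulation point of exponents is enough to destroy the splitting.
\end{rema}

\end{document}
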